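\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\T}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{d_{\mathsf{KL}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hess}{Hess}
\allowdisplaybreaks

\title{Sharp Thresholds for a Hidden Geometry\\ in Dense and Sparse Random Graphs}
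\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the detection of a $d$-dimensional random geometric graph on $k$ vertices that is planted in an Erd\H{o}s--R\'enyi graph $\mathcal G(n,q)$ and has the same edge density. The threshold was known up to logarithmic factors for fixed $q$, and a polynomial gap remained for vanishing $q$.

For fixed $q$ and $k/\log n\to\infty$ we find the threshold with its constant. Let $\theta$ be the correlation between a Gaussian variable and the indicator of its upper $q$-tail, and let $d_\star=\theta^6k^2/(12\log(en/k))$. The optimal risk tends to zero if $d\le(1-\eps)d_\star$. If $d\ge(1+\eps)d_\star$ it equals $2\Phi(-\theta^3k^3/\sqrt{24n^3d})+o(1)$, and counting signed triangles is optimal.

Both statements extend to sparse graphs in which $kq$ grows polynomially, the second provided that $d\ge n^\eps kq$. A condition of this kind is necessary, because detection is possible whenever $d$ is below a small multiple of $kq$. The threshold is therefore $n^{o(1)}\max\{kq,\,k^2q^3,\,k^6q^3/n^3\}$. This completes the polynomial phase diagram. It proves a conjecture of Bok, Li and Yu when $d$ is polynomially larger than $kq$, and disproves it in general.
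\end{abstract}

\tableofcontents

\section{Introduction}

A random geometric graph joins two vertices when their latent points are close. As the latent dimension grows, the dependence between edges fades, and eventually the graph cannot be told from an Erd\H{o}s--R\'enyi graph \cite{DGLU}. For dense graphs on $n$ vertices, Bubeck, Ding, Eldan and R\'acz \cite{BDER} located this transition at dimension $n^3$. When only a small unknown set of vertices carries the geometry, a test must either look for a faint trace in the whole graph or pay for a search over all candidate sets. This paper determines when either strategy can succeed.

\subsection{The planted model}

Silber, Oren-Loberman and Huleihel \cite{SOH}, and independently Bok, Li and Yu \cite{BLY}, introduced the following problem. The null model is $\mathcal G(n,q)$. Under the alternative, the subgraph on $k$ random vertices is replaced by a spherical random geometric graph of dimension $d$ and density $q$.

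For fixed $q$, both papers place the threshold at $k^2\vee k^6/n^3$ up to logarithmic factors. In \cite{SOH}, strong detection is ruled out for $d\gg(k^2\vee k^6/n^3)\log^2k$, and is achieved for $d\ll k^6/n^3$ or $d\le k^2/(C\log^2n)$. In \cite{BLY} the last condition is relaxed to $d\le k^2/(C\log n)$ when $k\ge C\log^2n$.

For polynomially small $q$, and ignoring logarithms, the tests of \cite{BLY} work below $k^2q^3\vee k^6q^3/n^3$. Their lower bounds need $d$ above $k^2\vee k^6/n^3$ or above $k^2q^2\vee k^4q^2/n$. They conjecture that detection is impossible throughout the gap.

\subsection{Main contributions}

Our first contribution is a sharp solution of the dense problem. For fixed $q$ and $k\gg\log n$, we find the exact dimension $d_\star$ at which searching stops being useful, and the limiting optimal risk on both sides of it. For example, if $q=1/2$ and $k^4\log n\ll n^3$, the optimal risk jumps from $0$ to $1$ at
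\[
d=\frac{2k^2}{3\pi^3\log(n/k)}.
\]

Our second contribution is the phase diagram for all densities. Let $d=\Theta(n^\alpha)$, $k=\Theta(n^\beta)$ and $q=\Theta(n^{-\gamma})$ with $\alpha>0$, and put
\begin{equation}\label{eq:alpha}
\alpha_\star=\max\{\beta-\gamma,\ 2\beta-3\gamma,\ 6\beta-3\gamma-3\}.
\end{equation}
There are three regimes, shown in Figure~\ref{fig}.
\begin{enumerate}
\item \emph{Impossible.} If $\alpha>\alpha_\star$, no test beats random guessing. For $\gamma>0$ this closes the gap left in \cite{BLY}.
\item \emph{Easy.} If $\alpha<6\beta-3\gamma-3$, counting signed triangles succeeds, as was known \cite{BLY}.
\item \emph{Conjecturally hard.} If $6\beta-3\gamma-3<\alpha<\alpha_\star$, an exhaustive search succeeds, while low-degree polynomials fail by \cite{BLY}. Because of the term $\beta-\gamma$, this region is larger than conjectured there.
\end{enumerate}
Where the second or third term of \eqref{eq:alpha} exceeds the first, our results are as precise as in the dense case. We locate the boundary given by the first term only up to a factor $n^{o(1)}$.

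\begin{figure}[t]
\centering
\begin{tikzpicture}[x=9cm,y=2.5cm,font=\footnotesize]
\fill[gray!25] (0,0) rectangle (1,2.1);
\filldraw[fill=blue!25] (2/3,0)--(1,0)--(1,2)--cycle;
\filldraw[fill=red!25] (1/2,0)--(2/3,0)--(3/4,1/2)--cycle;
\filldraw[fill=red!65] (1/3,0)--(1/2,0)--(2/3,1/3)--cycle;
\draw[->] (0,0)--(1.06,0) node[right]{$\beta$};
\draw[->] (0,0)--(0,2.25) node[above]{$\alpha$};
\node[below] at (1/3,0){$\frac13$}; \node[below] at (1/2,0){$\frac12$};
\node[below] at (2/3,0){$\frac23$}; \node[below] at (1,0){$1$};
\node[left] at (0,1){$1$}; \node[left] at (0,2){$2$};
\node at (.4,1.2){Impossible}; \node at (.89,.5){Easy};
\end{tikzpicture}
\caption{The phase diagram for $q=n^{-1/3}$. Both red regions are detectable and low-degree hard. Detection in the dark one was conjectured to be impossible.}\label{fig}
\end{figure}

The main difficulty is the lower bound for $kq\ll d\ll k$. The Gram matrix of the planted points is then singular, so the Wishart comparison of \cite{SOH,BLY} is unavailable. We instead replace the edges, one at a time, by weak and smooth observations of the inner products, and show that this essentially cannot decrease the Kullback--Leibler divergence. We then bound the second moment of the new model, with the right constant, by a supermartingale argument.

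\subsection{Related work}

The case $k=n$ has advanced quickly. After \cite{BDER,BBN,LMSY}, indistinguishability for $d\gg(nq\log(1/q))^3$ was proved in successively wider ranges of $q$ in \cite{HMS}, \cite{DMSWX1} and \cite{DMSWX2}. The last of these, by Du, Mao, Sun, Wu and Xu, covers $q\ge n^{-1+\eps}$. Mao and Wee \cite{MW} found the limiting risk in the critical window for $k=n$ and fixed $q$, following the matrix result of \cite{RR}. Our Theorem~\ref{thm:lower} extends their formula to planted and to sparse graphs. These results concern dimensions at or above the threshold of the full model. Near $d_\star$ the planted graph on its own is far from $\mathcal G(k,q)$, with divergence of order $k\log(n/k)$, and we need the leading constant in this regime.

Several ingredients come from earlier work. The reduction to the overlap of two planted sets is the truncated second moment method, as in \cite{AV,SOH,BLY}. Identifying a likelihood ratio from its second moment follows \cite{Janson}. The expansion of the Gram density follows \cite{BDER,RR}. Our scan statistic uses the ordered wedge sums of the constrained scan in \cite{BLY}. Entropy and counting arguments for $d\lesssim nq$ in the full model appear in \cite{BB1,BB2}. Swapping one observation at a time is the usual way to tensorize comparisons of channels \cite{PW}, and an information comparison is also used in \cite{DMSWX1}. Lemma~\ref{lem:smooth} is related to the concentration estimates of \cite{LMSY} and the harmonic truncation of \cite{DMSWX2}. Lemma~\ref{lem:convex} adapts a convexity property found in \cite{AC,Chen}.

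\subsection{Notation}

Limits are taken as $n\to\infty$. We write $a\ll b$ for $a=o(b)$ and $a\sim b$ for $a/b\to1$. Throughout, $\eps\in(0,1)$ is fixed. Constants $c,C$ may change from line to line, and may depend on $\eps$, and on $q$ when $q$ is fixed. The standard normal distribution function is $\Phi$, and $G$ is a standard normal variable. We write $\mu(f)=\int f\,d\mu$. For an array $M$ indexed by pairs, $\T(M)=\sum_{l<i<j}M_{li}M_{lj}M_{ij}$.

\section{Setup and Problem Statement}

Let $d\ge2$, and let $x_1,x_2,\dots$ be independent and uniform on the sphere of radius $\sqrt d$ in $\R^d$. The law $\nu$ of $\ip{x_1}{x_2}/\sqrt d$ has density proportional to $(1-w^2/d)^{(d-3)/2}$. It has variance one and is $1$-subgaussian, meaning that $\int e^{uw}d\nu\le e^{u^2/2}$. Choose $t$ with $\nu([t,\infty))=q$.

\begin{definition}[Detection problem]
Under $\cH_0$, the variables $W_e$, $e\in\binom{[n]}2$, are independent with law $\nu$. Under $\cH_1$, a set $\K$ of $k$ vertices is drawn uniformly, $W_{ij}=\ip{x_i}{x_j}/\sqrt d$ for distinct $i,j\in\K$, and the other $W_e$ are independent with law $\nu$. We observe the graph $A_e=\one\{W_e\ge t\}$.
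\end{definition}

This is the problem of \cite{SOH}. Write $\P_0,\P_1$ and $\E_0,\E_1$ for the two laws and expectations. The risk of a test is the sum of its two error probabilities, and $\mathsf R^\star$ is the smallest risk. Strong detection means $\mathsf R^\star\to0$, and weak detection is impossible if $\mathsf R^\star\to1$. Our results use the parameters
\[
\theta=\frac{\Phi'(\Phi^{-1}(q))}{\sqrt{q(1-q)}},\qquad
\Lambda=\log\frac{en}k,\qquad
d_\star=\frac{\theta^6k^2}{12\Lambda},\qquad
\lambda=\frac{\theta^3k^3}{\sqrt{6n^3d}}.
\]
For $q\le1/2$ we have $\theta^2\asymp q\log(1/q)$.

We record some standard facts. By rotation invariance, given $\K$, two families of pairs whose vertex sets share at most one vertex carry independent variables. In particular, the pairs of a forest are independent. By \cite[Thm.~4.6.1]{V}, for an absolute constant $C_0$,
\begin{equation}\label{eq:op}
\P\Big(\Big\|\sum_{i\le k}x_ix_i^\top\Big\|_\op>C_0(d+k)\Big)\le2e^{-k}.
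\end{equation}

Let $H_\ell$ be the orthonormal polynomials of $\nu$, so that $H_1(w)=w$. Let $N_\ell$ be the dimension of the space of spherical harmonics of degree $\ell$. It is nondecreasing in $\ell$, with $N_1=d$ and $N_\ell\asymp d^\ell$ for fixed $\ell$. Put $(\varphi*g)(x)=\E[\varphi(\ip x{x_1}/\sqrt d)g(x_1)]$. The map $g\mapsto H_\ell*g$ is $N_\ell^{-1/2}$ times the projection onto degree $\ell$, and Laplace's formula states that
\begin{equation}\label{eq:laplace}
N_\ell^{-1/2}H_\ell(s\sqrt d)=\E\big(s+\mathrm i\,\omega\sqrt{1-s^2}\big)^\ell,\qquad |s|\le1,
\end{equation}
where $\omega$ is a coordinate of a uniform unit vector in $\R^{d-1}$ \cite{AH}. A harmonic $g$ of degree $\ell$ satisfies the hypercontractive bound $\|g\|_p\le(p-1)^{\ell/2}\|g\|_2$ for $p\ge2$ \cite{Beckner}. Finally, we expand the standardized edge as
\[
\bar A_e=\frac{A_e-q}{\sqrt{q(1-q)}}=\kappa(W_e),\qquad \kappa=\sum_{\ell\ge1}\kappa_\ell H_\ell,\qquad \sum_\ell\kappa_\ell^2=1.
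\]

\section{Main Results}

\paragraph{Statistical lower bounds.} Above $d_\star$, nothing does better than counting signed triangles.

\begin{theorem}[Optimal risk]\label{thm:lower}
Let $k\to\infty$ and $d\ge(1+\eps)d_\star$. Suppose that either
\begin{itemize}
\item[(a)] $q\in(0,1)$ is fixed and $d/k\to\infty$, or
\item[(b)] $1/n\le q\le1/2$ and $d\ge n^\eps(1+kq)$.
\end{itemize}
Then
\[
\mathsf R^\star=2\Phi(-\lambda/2)+o(1),
\]
and the signed triangle test defined below attains this risk. In particular, weak detection is impossible if $\lambda\to0$, and strong detection is impossible if $\lambda=O(1)$.
\end{theorem}

The hypotheses of \cite[Thm.~1]{SOH} imply (a), $d\gg d_\star$ and $\lambda\to0$, so that theorem is a special case.

\paragraph{Upper bounds.} We use three tests. The \emph{signed triangle test} of \cite{BDER} rejects $\cH_0$ when
\[
\widehat\T=\binom n3^{-1/2}\T(\bar A)\ge\frac\lambda2.
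\]

For the \emph{penalized scan test}, put $a_\star=\sqrt{12\Lambda}/k$ and $\delta=\eps/4$. For a $k$-set $S$ and $i<j$ in $S$, define
\[
h_{ij}=a_\star\sum_{l\in S,\ l<i}\bar A_{li}\bar A_{lj},\qquad
\tilde h_{ij}=h_{ij}\one\big\{|h_{ij}|\le\delta\sqrt{q(1-q)}\big\},
\]
and
\[
\mathsf S(S)=\sum_{i<j\in S}\Big(\bar A_{ij}\tilde h_{ij}-\frac{1+\delta}2\tilde h_{ij}^2\Big).
\]
The test rejects when $\max_S\mathsf S(S)\ge(1+\delta)k\Lambda$.

Call a graph \emph{realizable} if there are vectors $v_i\in\R^d$ with $\ip{v_i}{v_j}>t\sqrt d$ on its edges and $\ip{v_i}{v_j}<t\sqrt d$ on its non-edges. The \emph{realizability test} rejects when some $k$-set induces a realizable graph whose probability under $\mathcal G(k,q)$ is at most $\exp(-\frac12\binom k2\mathsf h(q))$. Here $\mathsf h$ is the binary entropy.

\begin{theorem}[Strong detection]\label{thm:upper}
Suppose that $q$ is fixed and $k/\log n\to\infty$, or that $q\le1/2$ and $kq\ge n^\eps$. There is a constant $c_0>0$ such that the following tests have vanishing risk.
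\begin{enumerate}
\item The signed triangle test, if $d\ge c_0kq$ and $\lambda\to\infty$.
\item The penalized scan test, if $c_0kq\le d\le(1-\eps)d_\star$.
\item The realizability test, if $d\le c_0kq$.
\end{enumerate}
\end{theorem}

Item 1 is known \cite{SOH,BLY}. We include its short proof because the lower bound reuses it. For fixed $q$ and $k\gg\log n$ we have $d_\star\gg k$, so the two theorems give the limiting risk for every $d$ outside the window $(1\pm o(1))d_\star$.

\begin{corollary}[Phase diagram]\label{cor}
Let $d=\Theta(n^\alpha)$, $k=\Theta(n^\beta)$ and $q=\Theta(n^{-\gamma})\le1/2$, where $\alpha>0$, $0<\beta\le1$ and $0\le\gamma<1$. Then $\mathsf R^\star\to0$ if $\alpha<\alpha_\star$, and $\mathsf R^\star\to1$ if $\alpha>\alpha_\star$.
\end{corollary}

Indeed, $\alpha>\alpha_\star$ is covered by Theorem~\ref{thm:lower}(b). If $\alpha<\alpha_\star$, then $\alpha_\star>0$, which forces $\beta>\gamma$, and Theorem~\ref{thm:upper} applies.

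In \cite{BLY} the planted set has binomial size with mean $k$. The corollary holds there too: condition on the size, and scan over sets of size $\lfloor k/2\rfloor$. Their conjecture is thus true for $\alpha>\beta-\gamma$. It fails for some $\alpha$ whenever $\gamma<\beta<\min\{2\gamma,(3+2\gamma)/5\}$. One counterexample is $q=n^{-1/3}$, $k=n^{1/2}$, $d=n^{1/10}$.

\section{Proofs of Upper Bounds}

For three planted vertices, let $r_{12}=\E[\bar A_{13}\bar A_{23}\mid x_1,x_2]$ and $\tau=\E[\bar A_{12}\bar A_{13}\bar A_{23}]$. The following estimates are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:kernel}
Suppose that $q$ is fixed and $d\to\infty$, or that $1/n\le q\le1/2$ and $d\ge n^c$. Then
\[
\kappa_1\sim\theta,\qquad |\kappa_\ell|\le C_\ell\sqrt q\,\log^{\ell/2}(e/q),\qquad
\tau\sim\theta^3/\sqrt d,\qquad \|r_{12}\|_6\le C\theta^2/\sqrt d.
\]
\end{lemma}

We also use the identity $\bar A_e^2=1+\gamma_q\bar A_e$, where $\gamma_q=(1-2q)/\sqrt{q(1-q)}$.

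\subsection{Signed triangle test}\label{sec:tri}

Here we need only the hypotheses of Lemma~\ref{lem:kernel} and $k\to\infty$. A planted triangle has second moment $1+\gamma_q^3\tau=O(1)$. Hence $\xi=\bar A$ has mean zero and variance one, and on a planted triple
\begin{equation}\label{eq:score}
\xi_e^2\le\frac Cq,\quad
\E[\xi_{12}\xi_{13}\xi_{23}]\sim\frac{\theta^3}{\sqrt d},\quad
\E(\xi_{12}\xi_{13}\xi_{23})^2\le C,\quad
\E\big(\E[\xi_{13}\xi_{23}\mid x_1,x_2]\big)^2\le\frac{C\theta^4}d.
\end{equation}
Under $\cH_0$, $\widehat\T$ has mean zero and variance one. Under $\cH_1$, the triangles not contained in $\K$ are orthonormal, and are orthogonal to those inside $\K$. Two distinct planted triangles are independent unless they share an edge, in which case their covariance is at most $C\theta^4/(qd)$. Therefore
\begin{equation}\label{eq:trimom}
\E_1\widehat\T\sim\lambda,\qquad \Var_1\widehat\T\le C+\frac{C\lambda^2}{(kq)^2}.
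\end{equation}
If $\lambda$ is bounded away from zero, then $k\theta^2\ge cd^{1/3}$, and so $kq\to\infty$. Chebyshev's inequality now proves item 1.

\subsection{Penalized scan test}

\paragraph{Type-I error.} Reveal the pairs $i<j$ of $S$ in order of $j$ and then of $i$. Then $\tilde h_{ij}$ is predictable and $|\bar A_{ij}\tilde h_{ij}|\le\delta$. Since $e^x\le1+x+\frac{1+\delta}2x^2$ for $|x|\le\delta$, we get $\E_0e^{\mathsf S(S)}\le1$. As $\binom nk\le e^{k\Lambda}$, the Type-I error is at most $e^{-\delta k\Lambda}$.

\paragraph{Type-II error.} Take $S=\K$ and put $\rho=\sqrt{d_\star/d}\ge1+\eps/2$. By \eqref{eq:trimom} applied to the graph on $\K$, and because $k^3\theta^6/d\to\infty$,
\begin{equation}\label{eq:lin}
\sum\bar A_{ij}h_{ij}=(1+o_\P(1))\,a_\star\binom k3\tau=(2+o_\P(1))\rho k\Lambda.
\end{equation}

Next, $\sum h_{ij}^2=a_\star^2(S_1+2S_2)$, where
\[
S_1=\sum_{l<i<j}\bar A_{li}^2\bar A_{lj}^2,\qquad
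S_2=\sum_{l<l'<i<j}\bar A_{li}\bar A_{lj}\bar A_{l'i}\bar A_{l'j}.
\]
We have $\E S_1=\binom k3$ and $\Var S_1\le Ck^4q^{-2}=o(k^6)$. Also $0\le\E S_2\le Ck^4\theta^4/d=o(\rho k^3)$, since $k\theta^4/(\rho d)=\theta\sqrt{12\Lambda/d}\to0$.

Each four-cycle in $S_2$ has second moment $1+\gamma_q^4\E r_{12}^2=O(1)$. Its conditional mean given two opposite vertices is of the form $r_{12}^2$. Given two adjacent vertices, it is their edge variable times a quantity bounded by the operator norm of $g\mapsto\kappa*g$, which is at most $d^{-1/2}$. Both conditional means are $o(1)$ in $L^2$. So pairs of cycles sharing exactly two vertices contribute $o(k^6)$ to $\Var S_2$, and pairs sharing more contribute $O(k^5)$. Hence
\begin{equation}\label{eq:quad}
\sum h_{ij}^2=(2+o_\P(\rho))k\Lambda.
\end{equation}

It remains to control the clipping. Given $x_i$ and $x_j$, the summands of $h_{ij}/a_\star$ are independent, with mean $r_{ij}$ and second moment $1+\gamma_q^2r_{ij}$. Rosenthal's inequality, Lemma~\ref{lem:kernel} and $k\theta^4\le Cd$ give $\E h_{ij}^6\le Ca_\star^6(k^3+kq^{-4})$. Thus
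\[
\frac1{k\Lambda}\,\E\sum|\bar A_{ij}|\,|h_{ij}-\tilde h_{ij}|
\le\frac{Ck}{\Lambda q^3}\max_{i<j}\E h_{ij}^6
\le C\Lambda^2\Big(\frac1{k^2q^3}+\frac1{k^4q^7}\Big).
\]
This tends to zero for fixed $q$. In the other case, $d_\star\ge c_0kq$ gives $kq^2\ge c/\log^3n$, and the bound tends to zero because $kq\ge n^\eps$. With \eqref{eq:lin} and \eqref{eq:quad} we obtain
\[
\mathsf S(\K)\ge\big((2-o_\P(1))\rho-1-\delta\big)k\Lambda.
\]
This exceeds $(1+\delta)k\Lambda$ with probability tending to one, which proves item 2.

\subsection{Realizability test}

The planted graph is almost surely realizable. Its edges are pairwise independent, so it has $(1+o_\P(1))\binom k2q$ edges. Its probability under $\mathcal G(k,q)$ is therefore $\exp(-(1+o_\P(1))\binom k2\mathsf h(q))$, and the Type-II error vanishes.

By Warren's theorem \cite{Warren}, $m$ polynomials of degree at most two in $N\le m$ variables have at most $(8em/N)^N$ strict sign patterns. If $d\le c_0kq$ and $c_0$ is small, the number of realizable graphs on $k$ vertices is thus at most
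\[
(4ek/d)^{kd}\le\exp\Big(c_0k^2q\log\frac{4e}{c_0q}\Big)\le e^{k^2\mathsf h(q)/10}.
\]
The Type-I error is at most $\exp(k\Lambda+\frac1{10}k^2\mathsf h(q)-\frac12\binom k2\mathsf h(q))$. It vanishes because $\Lambda\ll k\mathsf h(q)$. This proves item 3.

\section{Proofs of Lower Bounds}

We now prove Theorem~\ref{thm:lower}. Passing to subsequences, we may assume that $\lambda\to\lambda_0\in[0,\infty]$, and that $\Lambda$ is bounded or tends to infinity. Section~\ref{sec:tri} covers $\lambda_0=\infty$, so we assume $\lambda_0<\infty$.

\subsection{Truncated second moment}\label{sec:trunc}

We allow more general observations than edges. A \emph{channel} turns each $W_e$ independently into an output $Y_e$. Let $p(y\mid w)$ be its density with respect to the law of the output when $W\sim\nu$. The \emph{hard channel} is $Y_e=A_e$. A \emph{score} is a function $\xi_e=\xi(Y_e)$ with mean zero and variance one that satisfies \eqref{eq:score}. For any score, $\widehat\T=\binom n3^{-1/2}\T(\xi)$ satisfies \eqref{eq:trimom}, by the same proof. The next lemma is proved in Appendix~\ref{app}.

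\begin{lemma}\label{lem:clt}
Suppose that $\lambda_0>0$ and that the law of $Y$ under $\cH_1$ is contiguous to its law under $\cH_0$. Then, for any score, $\widehat\T$ converges in law to $G$ under $\cH_0$ and to $G+\lambda_0$ under $\cH_1$.
\end{lemma}

A \emph{truncation} is a family of events $\cE_T$, depending on $(x_i)_{i\in T}$, such that $\cE_{T'}\subseteq\cE_T$ for $T\subseteq T'$, and $\P(\cE_T^c)\le Ce^{-k}$ for $|T|\le k$. Let $\cL$ be the likelihood ratio of $Y$, and put
\[
\cL_T=\E_x\Big[\one_{\cE_T}\prod_{i<j\in T}p\big(Y_{ij}\mid\ip{x_i}{x_j}/\sqrt d\big)\Big].
\]
The estimate that we need is that, for each fixed $s\in(1,2]$ and uniformly in $z=|T|\le k$,
\begin{equation}\label{eq:M}
\log\E_0\cL_T^s\le(1+o(1))\frac{s(s-1)}2\cdot\frac{\theta^6z^3}{6d}+o(1).
\end{equation}
The case $s=2$ alone would lose a factor of two in $d_\star$.

\begin{prop}\label{prop:red}
Suppose that a channel has a score and a truncation satisfying \eqref{eq:M}. Then the law of $Y$ under $\cH_1$ is contiguous to its law under $\cH_0$, and under $\cH_0$ the ratio $\cL$ converges in law to $e^{\lambda_0G-\lambda_0^2/2}$. If moreover $\cL\le e^{k^2}$, then $\E_0[\cL\log\cL]\to\lambda_0^2/2$.
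\end{prop}

\begin{proof}
Put $r=\eps/4$. If $\Lambda\to\infty$, let $\mathcal B_K$ be the event that $\cL_T\le e^{(1-r)|T|\Lambda}$ for all $T\subseteq K$ with $|T|\ge k/2$. Otherwise let $\mathcal B_K$ be the whole space. Set $\tilde\cL=\E_\K[\cL_\K\one_{\mathcal B_\K}]\le\cL$.

For $T\subseteq K$, the conditional mean of $\cL_K$ given the outputs inside $T$ is at most $\cL_T$. Also $\theta^6z^3/(6d)\le2z\Lambda/(1+\eps)$. So when $\Lambda\to\infty$, \eqref{eq:M} with $s=1+r$ gives
\[
\E_0[\cL_K\one_{\mathcal B_K^c}]\le\sum_{T\subseteq K,\ |T|\ge k/2}e^{-r(1-r)|T|\Lambda}\,\E_0\cL_T^{1+r}\le2^ke^{-\eps^2k\Lambda/80}.
\]
In both cases, therefore, $\E_0[\cL-\tilde\cL]\le Ce^{-k}$.

Let $T$ be the intersection of two independent uniform $k$-sets $K,K'$, and let $Z=|T|$. Under $\cH_0$, $\cL_K$ and $\cL_{K'}$ are independent given the outputs inside $T$. Hence the pair contributes at most $\E_0\cL_T^2$ to $\E_0\tilde\cL^2$. If $\Lambda\to\infty$ and $Z\ge k/2$, it also contributes at most $e^{(1-r)Z\Lambda}$.

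Put $z_0=k^2/n=(6\lambda^2d/\theta^6)^{1/3}$ and $z_1=C_1(d/\theta^6)^{1/3}\to\infty$, with $C_1$ large. Since $\E Z=z_0$ and $\Var Z\le z_0$, we have $\theta^6Z^3/(6d)\to\lambda_0^2$ in probability. By \eqref{eq:M} and bounded convergence, the event $Z\le z_1$ contributes at most $e^{\lambda_0^2}+o(1)$. If $\Lambda$ is bounded, then $z_1\ge k$ and there is nothing else.

Otherwise we use $\P(Z=z)\le(ez_0/z)^z$. A value $z_1<z<k/2$ contributes at most
\[
2\exp\Big[z\Big(\frac{\theta^6z^2}{5d}+1-\log\frac z{z_0}\Big)\Big].
\]
The expression in parentheses is convex in $z$. It is at most $-1$ at $z_1$, and at most $-\frac25\Lambda+O(1)$ at $k/2$. So the contribution is at most $2e^{-z}$. A value $z\ge k/2$ contributes at most $e^{-z(r\Lambda-O(1))}\le e^{-z}$. Summing over $z>z_1$, we conclude that
\[
\E_0\tilde\cL^2\le e^{\lambda_0^2}+o(1).
\]

This proves contiguity. Let $F_M=\min\{M,e^{\lambda_0\widehat\T-\lambda_0^2/2}\}$. Then
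\[
\E_0(\tilde\cL-F_M)^2\le e^{\lambda_0^2}-2\E_1F_M+\E_0F_M^2+o(1).
\]
As $n\to\infty$ and then $M\to\infty$, both expectations on the right tend to $e^{\lambda_0^2}$. This follows from Lemma~\ref{lem:clt}, and is trivial if $\lambda_0=0$. Hence $\tilde\cL$ and $\cL$ have the stated limit. Finally, $\tilde\cL\log\tilde\cL$ is uniformly integrable, and $\cL\log\cL\le\tilde\cL\log\tilde\cL+(1+k^2)(\cL-\tilde\cL)$ when $\cL\le e^{k^2}$. Together with Fatou's lemma, this gives the last claim.
\end{proof}

\subsection{Dense graphs}\label{sec:dense}

Put $\eta=k/d$. In this subsection we assume that $\eta^{1/4}\ll\theta^6$. This holds in case (a). It holds in case (b) if $q\ge n^{-\eps/14}$ or $d\ge n^{20}$. We verify \eqref{eq:M} for the hard channel, using the following bound from Appendix~\ref{app}.

\begin{lemma}\label{lem:cubic}
Let $3\le z\le k$ and $\eta\to0$. Let $\xi_e\in\R^3$, $e\in\binom{[z]}2$, be i.i.d.\ centered vectors with $1$-subgaussian coordinates and covariance $\Sigma$. Let $\cE$ be the event that the three strictly upper triangular matrices $(\xi^a_{ij})_{i<j}$ have operator norm at most $C_2\sqrt k$. If $|c_a|\le2$ for $a=1,2,3$, then
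\[
\log\E\Big[\one_\cE\exp\Big(\sum_a\frac{c_a\T(\xi^a)}{\sqrt d}\Big)\Big]
\le\Big(\frac12\sum_{a,b}c_ac_b\Sigma_{ab}^3+C\eta^{1/4}\Big)\frac1d\binom z3.
\]
\end{lemma}

\paragraph{The truncation.} Let $\widehat W_e=\E[W_e\mid A_e]=\kappa_1\bar A_e$. It is $1$-subgaussian by Jensen's inequality. Let $\cE_T$ be the event that the strictly upper triangular parts of $W$ and $\widehat W$, computed from $(x_i)_{i\in T}$, have operator norm at most $C_2\sqrt k$.

The spherical Brascamp--Lieb inequality \cite{CLL,BCM} states that $\E\prod_if_i(\ip{u_i}{x_1})\le\prod_i\|f_i\|_{L^{2a}(\nu)}$ whenever $f_i\ge0$ and the unit vectors $u_i$ satisfy $\sum u_iu_i^\top\preceq aI$. Apply it to $x_k,x_{k-1},\dots$ in turn, with $a=2C_0$. For unit vectors $u,v\in\R^k$, we find that $\exp(\sqrt k\sum_{i<j}u_iv_j\widehat W_{ij})$ has expectation at most $e^{ak}$ off the event in \eqref{eq:op}. The same holds for $W$. A union bound over $\frac14$-nets gives $\P(\cE_T^c)\le Ce^{-k}$ when $C_2$ is large.

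\paragraph{The Gram density.} If $z\le2$ then $\cL_T\le1$. So let $z\ge3$, put $v=\binom z3/d$, and view $W$ as a symmetric $z\times z$ matrix with zero diagonal. By the classical formula for the density of a Gram matrix of uniform unit vectors \cite[Sec.~5.1]{Muirhead}, the geometric law of $W$ has a density $\mathsf g$ with respect to $\nu^{\otimes\binom z2}$. Where $I+W/\sqrt d$ is positive definite,
\[
\log\mathsf g(W)=\sum_{m=0}^{z-1}\big(g_m-mg_1\big)+\frac{d-z-1}2\log\det\Big(I+\frac W{\sqrt d}\Big)-\frac{d-3}2\sum_e\log\Big(1-\frac{W_e^2}d\Big),
\]
with $g_m=\log\Gamma(d/2)-\log\Gamma((d-m)/2)$. The second derivative of $g_m$ in $m$ is at most $-1/(2d)$. So $g_m-mg_1\le-m(m-1)/(4d)$, and the first sum is at most $-v/2$. On $\cE_T$, Taylor expansion gives
\begin{equation}\label{eq:gram}
\log\mathsf g(W)\le\Big(1-\frac{z+1}d\Big)\frac{\T(W)}{\sqrt d}-\frac v2+R(W),
\end{equation}
where
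\[
R(W)=\sum_e\phi(W_e)-\frac{1-C\sqrt\eta}{8d}\tr W^4,\qquad
\phi(w)=\frac{z-2}{2d}w^2+\frac{1+C\eta}{4d}w^2\min\{w^2,C_2^2k\}.
\]

We claim that
\begin{equation}\label{eq:R}
\log\E_0e^{pR}\le C(p\sqrt\eta+p^2\eta)v,\qquad 1\le p\le c/\eta.
\end{equation}
Since $\E_0\tr W^4=12\binom z3+2\binom z2\E W_e^4$, the leading terms of the mean cancel and $\E_0R\le C\sqrt\eta\,v$. We have $\phi(w)\le C\eta w^2$ and $\phi(w)\le C(z/d)(w^2+w^4)$, so $\log\E e^{p(\phi-\E\phi)}\le Cp^2z^2/d^2$.

For the trace term, note that $\nu$ is $\frac12$-strongly log-concave, so its powers satisfy the transport inequality $\mathcal W_2^2\le4\KL$ \cite{BGL}. For convex $F$ and any law $\mu$ we have $\E_0F-\mu(F)\le(\E_0|\nabla F|^2)^{1/2}\,\mathcal W_2(\mu,\P_0)$. The Gibbs variational principle then gives $\log\E_0e^{\E_0F-F}\le\E_0|\nabla F|^2$. The function $\tr W^4$ is convex, and $\E_0|\nabla\tr W^4|^2\le C\E_0\tr W^6\le Cz^4$. Now \eqref{eq:R} follows from the Cauchy--Schwarz inequality and $z^4/d^2\le C\eta v$.

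\paragraph{The moments.} We have $\cL_T=\E_0[\mathsf g(W)\one_{\cE_T}\mid A]$. Let $W'$ be a conditionally independent copy of $W$ given $A$. In the covariance matrix of $(W_e,W_e',\widehat W_e)$, the first two diagonal entries equal $1$ and all other entries equal $\kappa_1^2$.

Put $s=1+r$ and $M=e^{\T(\widehat W)/\sqrt d}$. Insert \eqref{eq:gram}, and separate the terms $R$ by H\"older's inequality with exponent $\eta^{-1/4}$ and \eqref{eq:R}. Then apply Lemma~\ref{lem:cubic} with coefficients $(1,1,r-1)+O(\eta^{1/4})$. Do the same for $(W,W,\widehat W)$, with coefficients $(1,0,r)+O(\eta^{1/4})$. The results are
\begin{align*}
\log\E_0[\cL_T^2M^{r-1}]&\le\big(\kappa_1^6(s^2/2-1)+C\eta^{1/4}\big)v,\\
\log\E_0[\cL_TM^r]&\le\big(\kappa_1^6(s^2-1)/2+C\eta^{1/4}\big)v.
\end{align*}
Since $\cL_T^s=(\cL_T^2M^{r-1})^r(\cL_TM^r)^{1-r}$, H\"older's inequality yields
\[
\log\E_0\cL_T^s\le\big(\kappa_1^6s(s-1)/2+C\eta^{1/4}\big)v,
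\]
which implies \eqref{eq:M}. By Proposition~\ref{prop:red}, $\mathsf R^\star=\E_0\min\{1,\cL\}\to2\Phi(-\lambda_0/2)$. By Lemma~\ref{lem:clt}, the signed triangle test has the same limiting risk. (If $\lambda_0=0$, every test does.)

\subsection{Sparse graphs}

It remains to treat case (b) with $q\le n^{-\eps/14}$ and $d\le n^{20}$.

\subsubsection{Comparison with a soft channel}

Put $J=\lceil50/\eps\rceil$, and from now on let $\delta=1/\log n$. Fix a smooth even function $\chi$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Define $a_1=(1+\delta)\kappa_1$ and $a_\ell=J|\kappa_\ell|/\delta$ for $2\le\ell\le J$, and let
\[
\phi_\ell(w)=a_\ell\Big(H_\ell(w)\chi(w/\log n)-\nu\big(H_\ell\,\chi(\cdot/\log n)\big)\Big).
\]
Each $\phi_\ell$ has mean zero and the parity of $\ell$. The difference $\phi_\ell-a_\ell H_\ell$ and its derivative have $L^2(\nu)$ norm at most $a_\ell n^{-\omega(1)}$. The coefficients of $H_\ell$ are bounded as $d\to\infty$. So by Lemma~\ref{lem:kernel} there is $\sigma=\theta\log^Cn$ that bounds all $a_\ell$, $|\phi_\ell|$, $|\phi_\ell'|$ and $|\phi_\ell''|$. Our hypotheses give
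\[
\zeta:=\sigma^2(1+k/d)+1/d\le n^{-c}.
\]

Let $\psi(y)=\sin y/(\E\sin^2G)^{1/2}$. The \emph{soft channel} has output in $\R^J$, with density
\[
p(y\mid w)=1+\sum_{\ell\le J}\phi_\ell(w)\psi(y_\ell)
\]
with respect to the standard Gaussian law. The function $\xi=\psi(y_1)$ is bounded and has conditional mean $\phi_1(w)$. Expanding $\phi_1$ in the $H_\ell$, as in the proof of Lemma~\ref{lem:kernel}, shows that $\xi$ is a score.

The soft channel sees only the low-degree part of $\kappa$. The next lemma shows that the other pairs carry almost no information about the rest.

\begin{lemma}\label{lem:smooth}
Fix a pair $e$. Observe every other pair through either the hard or the soft channel, and let $\cF$ be the $\sigma$-field generated. Write $m(\varphi)=\E_1[\varphi(W_e)\mid\cF]$. Then
\[
\Big\|m\Big(\sum_{\ell>J}\kappa_\ell H_\ell\Big)\Big\|_2\le n^{-5},\qquad
\|m(H_\ell)\|_p\le C_pn^{-\eps/8}\quad(1\le\ell\le J,\ 2\le p<\infty).
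\]
\end{lemma}

\begin{proof}
Let $e=\{1,2\}$. By Jensen's inequality we may condition also on $\K$ and on all latent points except $x_1$. The conditional means vanish unless $e\subseteq\K$. In that case the posterior density of $x_1$, relative to the uniform law, is
\[
\mu=\frac P{\int P},\qquad P(x)=\prod_{j\in\K\setminus e}p\big(Y_{1j}\mid\ip x{x_j}/\sqrt d\big).
\]
The conditional mean of $\varphi(W_e)$ is $(\varphi*\mu)(x_2)$, and $x_2$ is independent of $\mu$.

Let $D=n^{\eps/2}(1+kq)$. Each of the following holds with probability $1-n^{-\omega(1)}$.
\begin{itemize}
\item We have $\int P\ge e^{-D/3}$. Indeed, $\int P$ is the likelihood ratio of the outputs $Y_{1j}$ given the points $x_j$.
\item The soft factors of $P(x_1)$ have product at most $e^{D/3}$. Indeed, this product has mean at most $e^{Jk\sigma^2}\le e^{D/6}$.
\item The hard factors have product at most $e^{D/3}$. Indeed, this product is at most $n^Xe^{2kq}$, where the number $X$ of observed edges is dominated by a $\mathrm{Binomial}(k,q)$ variable.
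\end{itemize}
Thus $\E\int\mu\one\{\mu>e^D\}=\P(\mu(x_1)>e^D)\le n^{-\omega(1)}$.

Draw $x,x'$ independently from $\mu$, and put $s=\ip x{x'}/d$. If $x'$ were uniform, $|s|>2\sqrt{D/d}$ would have probability at most $2e^{-2D}$. Its actual probability is therefore at most $2e^{-D}+n^{-\omega(1)}$. Hence $\|s\|_p\le C_pn^{-\eps/4}$ for every $p$. By \eqref{eq:laplace},
\[
\|H_\ell*\mu\|_2^2=N_\ell^{-1/2}\,\E[H_\ell(s\sqrt d)\mid\mu]\le\E\big[\min\{1,|s|+|\omega|\}^\ell\mid\mu\big].
\]
For $\ell>J$ the right side has mean at most $Cn^{-\eps J/4}\le n^{-10}$. The first claim follows from orthogonality and $\sum\kappa_\ell^2=1$. The second follows from the same display and hypercontractivity in $x_2$.
\end{proof}

\begin{prop}\label{prop:compare}
The divergence $\KL(\P_1\|\P_0)$ for the hard channel is at most that for the soft channel plus $o(1)$.
\end{prop}

\begin{proof}
Change the channel from hard to soft one pair at a time. A single output has the same law under both hypotheses, and $\P_0$ is a product measure. By the chain rule, the change at $e$ therefore increases the divergence by $I(Y_e;\cF)-I(A_e;\cF)$. Here $I$ is mutual information under $\cH_1$, and $\cF$ is as in Lemma~\ref{lem:smooth}.

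Given $\cF$, the edge $A_e$ has probability $q+\sqrt{q(1-q)}\,m(\kappa)$. Lemmas~\ref{lem:kernel} and~\ref{lem:smooth} and Markov's inequality give $|m(\kappa)|\le\delta^2\sqrt q$ except with probability $n^{-8}$. The divergence of any Bernoulli law from $\mathrm{Bern}(q)$ is at most $\log n$. So Taylor expansion of $(1+x)\log(1+x)$ gives
\[
I(A_e;\cF)\le\frac{1+C\delta^2}2\|m(\kappa)\|_2^2+n^{-7}.
\]
Given $\cF$, the soft output has density $1+\sum_\ell m(\phi_\ell)\psi(y_\ell)$. The same expansion gives
\[
I(Y_e;\cF)\ge\frac{1-C\sigma}2\sum_{\ell\le J}\|m(\phi_\ell)\|_2^2.
\]
By Lemma~\ref{lem:smooth} and the Cauchy--Schwarz inequality,
\[
\|m(\kappa)\|_2\le\frac{\|m(\phi_1)\|_2}{1+\delta}+\frac\delta J\sum_{\ell=2}^J\|m(\phi_\ell)\|_2+2n^{-5}
\le\Big(1-\frac\delta2\Big)\Big(\sum_{\ell\le J}\|m(\phi_\ell)\|_2^2\Big)^{1/2}+2n^{-5}.
\]
As $\sigma\ll\delta$, we get $I(A_e;\cF)\le I(Y_e;\cF)+n^{-4}$. Summing over $e$ finishes the proof.
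\end{proof}

\subsubsection{Second moment of the soft channel}

We use the truncation $\cE_T=\{\|\sum_{i\in T}x_ix_i^\top\|_\op\le C_0(d+k)\}$; see \eqref{eq:op}. Take $T=[z]$. Let $\Omega$ be the product of two copies of the sphere, with uniform law $\pi$. In this part $y=(x,x')$ denotes a point of $\Omega$, $\|\cdot\|$ is the $L^2(\pi)$ norm, and $\nabla$ and $\Delta$ are the Riemannian gradient and Laplacian. We write $\Hess(h)$ for the supremum of the operator norm of the Riemannian Hessian of $h$.

For $y,\tilde y\in\Omega$ put $w=\ip x{\tilde x}/\sqrt d$ and $w'=\ip{x'}{\tilde x'}/\sqrt d$, and define
\[
f(y,\tilde y)=\sum_{\ell\le J}\phi_\ell(w)\phi_\ell(w'),\qquad u=\log(1+f),\qquad u_y=u(y,\cdot).
\]
Both kernels are even in $y$. They and their first two derivatives in $(w,w')$ are $O(\sigma^2)$. For a kernel $\varphi$ depending on $(w,w')$, write $(\varphi*g)(y)=\pi(\varphi(y,\cdot)g)$. We identify measures on $\Omega$ with their densities.

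Let $\cE^{(j)}$ be the event that both components of $(y_1,\dots,y_j)$ satisfy $\cE_{[j]}$. Then $\E_0\cL_T^2$ is the integral of $\one_{\cE^{(z)}}\prod_{i<j}(1+f(y_i,y_j))$ against $\pi^{\otimes z}$. Write $\pi_V=e^V\pi/\pi(e^V)$, and put
\[
U_j=\sum_{i<j}u_{y_i},\qquad \mu_j=\pi_{U_j},\qquad g_j=f*\mu_j.
\]
Then $\pi(e^{U_{j+1}})=\pi(e^{U_j})(1+g_j(y_j))$. Let $\E^{\rm seq}$ denote expectation when the $y_j$ are drawn one after another from $\mu_j$. We obtain the identity
\begin{equation}\label{eq:seq}
\E_0\cL_T^2=\E^{\rm seq}\Big[\one_{\cE^{(z)}}\prod_{j\le z}\pi(e^{U_j})\Big]
=\E^{\rm seq}\Big[\one_{\cE^{(z)}}\prod_{j<z}\big(1+g_j(y_j)\big)^{z-j}\Big].
\end{equation}
We control the right side with the quadratic form
\[
\cQ(U)=a_1^2\|M_U\|_F^2+\sigma^2\sqrt\zeta\,\|\nabla U\|^2,\qquad M_U=\pi(U\,xx'^\top),
\]
and write $\cQ(\cdot,\cdot)$ for the associated bilinear form. Let $\hat u=\pi(u_yww')=a_1^2+O(\sigma^4)$. The value $\cQ_0=\cQ(u_y)$ does not depend on $y$, and
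\begin{equation}\label{eq:Q0}
\cQ_0=a_1^2\hat u^2+O(\sigma^6\sqrt\zeta)\sim\theta^6.
\end{equation}

\begin{lemma}[One step]\label{lem:step}
Suppose that $\cE^{(j-1)}$ holds, and write $U,\mu,g$ for $U_j,\mu_j,g_j$. For $1\le m\le k$, let $h(y)=g(y)+\frac{m-1}d\cQ(U,u_y)$. Then
\[
\log\mu(e^{mh})\le\frac md\cQ(U)+n^{-10}.
\]
\end{lemma}

\begin{proof}
Put $b=\|\nabla U\|^2+n^{-20}$. On $\cE^{(j-1)}$, the Euclidean Hessian of $U$ has norm at most $C\sigma^2(1+k/d)\le C\zeta$. The Euclidean gradient has norm at most $C\sigma^2\sqrt{k(1+k/d)}\le C\zeta\sqrt d$. It follows that $\Hess(U)\le C\zeta$, that $\nabla U:\Omega\to\R^{2d}$ is odd and $C\zeta$-Lipschitz, and that $1+b\le C\zeta d$.

\emph{Step 1: functional inequalities.} Call $V$ \emph{admissible} if it is even, $\Hess(V)\le C\zeta$ and $\|\nabla V\|\le C\sqrt b$. The Ricci curvature of $\Omega$ is $1-2/d$. So $\pi_V$ satisfies the Bakry--\'Emery condition with constant $1/2$, and hence the Poincar\'e, log-Sobolev and transport inequalities \cite{BGL}. In particular, odd Lipschitz functions are subgaussian under $\pi_V$, and $\mathcal W_2(\pi,\pi_V)\le2\|\nabla V\|$. For $v\in\R^{2d}$ and smooth $F$, these two facts give
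\begin{gather}
\|\ip vy\|_{L^p(\pi_V)}+\zeta^{-1}\|\ip v{\nabla U}\|_{L^p(\pi_V)}\le C_p|v|,\label{eq:F1}\\
\|\nabla F\|_{L^2(\pi_V)}\le\|\nabla F\|+C\sqrt b\,\Hess(F).\label{eq:F2}
\end{gather}
The derivative of $\pi_{sU}(F)$ in $s$ is the covariance of $F$ and $U$. So the Poincar\'e inequality and \eqref{eq:F2} for $U$ give
\begin{equation}\label{eq:F3}
\sup_{0\le s\le1}|\pi_{sU}(F)-\pi(F)|\le C\sqrt b\sup_{0\le s\le1}\|\nabla F\|_{L^2(\pi_{sU})}.
\end{equation}

\emph{Step 2: the leading term.} Let $M=\mu(xx'^\top)$ and $g^{(1)}=(a_1^2ww')*\mu=a_1^2x^\top Mx'/d$. Take $F=x^\top Bx'$ with $\|B\|_F=1$. Its Euclidean gradient is $\mathbf By$ for a symmetric matrix $\mathbf B$ with $\|\mathbf B\|_F^2=2$, and $-\Delta F=2(1-1/d)F$. With $\Xi=\ip{\nabla U}{\mathbf By}$, integration by parts gives
\[
2(1-1/d)\big(\mu(F)-\pi(UF)\big)=\mu(\Xi)-\pi(\Xi).
\]
We have $|\nabla\Xi|\le C\zeta|\mathbf By|+|\mathbf B\nabla U|$. This has $L^2(\pi_{sU})$ norm at most $C\zeta$, by \eqref{eq:F1} applied to the rows of $\mathbf B$. So \eqref{eq:F3} gives $\|M-M_U\|_F\le C\zeta\sqrt b$. Since $\|M_U\|_F^2\le\Var_\pi U\le2b$, we obtain
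\begin{equation}\label{eq:g1}
\mu(g^{(1)})=\frac{a_1^2}d\|M\|_F^2\le\frac{a_1^2\|M_U\|_F^2+C\zeta\sigma^2b}d,\qquad
\|\nabla g^{(1)}\|\le\frac{C\sigma^2\sqrt b}d.
\end{equation}

\emph{Step 3: higher degrees.} Let $F$ be a polynomial that is harmonic and homogeneous in each of $x$ and $x'$, with total degree $r\le2J$ and $\|F\|=1$. Its partial derivatives are of the same kind, with total degree $r-1$, and $\sum_i\|\partial_iF\|^2\le C$. We claim that, for $0\le s\le1$,
\[
\pi_{sU}(F^2)\le C(1+b)^{r-1}\quad(r\ge1),\qquad
\pi_{sU}(F)^2\le Cb(1+b)^{r-2}\quad(r\ge2).
\]
The first bound for $r=1$ is \eqref{eq:F1}. The first bound for $r-1$ gives the second for $r$ by \eqref{eq:F3}, and then the first for $r$ by the Poincar\'e inequality.

Convolution with $H_\ell(w)H_\ell(w')$ is $N_\ell^{-1}$ times the projection onto bidegree $(\ell,\ell)$. Applied to $\mu$, for $2\le\ell\le J$, it therefore gives a function whose gradient has norm at most $Cd^{-\ell}\sqrt b(1+b)^{\ell-1}\le C\zeta\sqrt b/d$. Replacing $\phi_\ell$ by $a_\ell H_\ell$ in $f$ changes $\nabla g$ by $n^{-\omega(1)}$ in norm, by Minkowski's inequality. As $d\le n^{20}$ and $b\ge n^{-20}$, we conclude that
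\begin{equation}\label{eq:g2}
\|\nabla(g-g^{(1)})\|\le C\zeta\sigma^2\sqrt b/d.
\end{equation}

Next, $\cQ(U,u_y)=(\varphi_0*U)(y)$, where $\varphi_0=a_1^2\hat u\,ww'-\sigma^2\sqrt\zeta\,\Delta u$. This kernel depends only on $(w,w')$, is even, and has mean zero and $L^2$ norm at most $C\sigma^4$. So it annihilates total degrees $0$ and $1$. On every other bidegree $(\ell,\ell')$ it acts as a scalar of size at most $C\sigma^4/\sqrt{N_\ell N_{\ell'}}\le C\sigma^4/d$. Since $m\sigma^2/d\le\zeta$,
\begin{equation}\label{eq:g3}
\|\nabla(h-g)\|\le C\zeta\sigma^2\sqrt b/d.
\end{equation}

\emph{Step 4: Hessians.} A unit speed geodesic of $\Omega$ has the form $s\mapsto e^{sO}y$, where $O$ is block diagonal and antisymmetric, with rank at most $4$ and $\|O\|_\op\le d^{-1/2}$. Let $D$ be differentiation along the flow $e^{sO}$, and let $\Pi$ be the projection onto the range of $O$. At any point $\tilde y$,
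\[
|DU|\le d^{-1/2}|\Pi\nabla U|\,|\Pi\tilde y|,\qquad
|D^2U|\le d^{-1}\big(C\zeta|\Pi\tilde y|^2+|\Pi\nabla U|\,|\Pi\tilde y|\big).
\]
By \eqref{eq:F1}, both $D^2U$ and $(DU)^2$ have norm at most $C\zeta/d$ in $L^2(\pi)$ and in $L^2(\mu)$. Convolution commutes with rotations, so
\[
D^2(\varphi*U)=\varphi*D^2U,\qquad D^2(\varphi*\mu)=\varphi*\big[(D^2U+(DU)^2)\mu\big].
\]
The kernels $f(y,\cdot)$ and $a_1^2ww'$ have $L^2(\mu)$ norm at most $C\sigma^2$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:hess}
\Hess(g)+\Hess(g^{(1)})+\Hess(h-g)\le C\zeta\sigma^2/d.
\end{equation}

\emph{Step 5: conclusion.} The function $h-g^{(1)}$ has mean zero under $\pi$. By \eqref{eq:F2}, \eqref{eq:F3} and \eqref{eq:g2}--\eqref{eq:hess}, its mean under $\mu$ is at most $C\zeta\sigma^2b/d$. For $0\le s\le1$, the function $V=U+smh$ is admissible. By the Poincar\'e inequality and \eqref{eq:F2}, the variance of $mh$ under $\pi_V$ is at most $Cm^2\sigma^4b/d^2\le Cm\zeta\sigma^2b/d$. Taylor's formula for $s\mapsto\log\mu(e^{smh})$ and \eqref{eq:g1} give
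\[
\log\mu(e^{mh})\le\frac md\big(a_1^2\|M_U\|_F^2+C\zeta\sigma^2b\big).
\]
The lemma follows because $C\zeta\le\sqrt\zeta$ for large $n$.
\end{proof}

Now define
\[
S_j=\sum_{i<j}(z-i)g_i(y_i)+\frac1d\binom{z-j+1}2\cQ(U_j)+\frac1d\binom{z-j+1}3\cQ_0.
\]
With $m=z-j$ we have $S_{j+1}-S_j=mh(y_j)-\frac md\cQ(U_j)$. By Lemma~\ref{lem:step}, $\one_{\cE^{(j-1)}}\exp(S_j-jn^{-10})$ is a supermartingale under $\E^{\rm seq}$. The product in \eqref{eq:seq} is at most $e^{S_z}$, and $S_1=\binom z3\cQ_0/d$. By \eqref{eq:Q0}, this proves \eqref{eq:M} for $s=2$.

\subsubsection{Fractional moments and completion of the proof}

The outputs of the soft channel are Gaussian under $\cH_0$, so the other moments follow from the second. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:convex}
Let $Y$ be a standard Gaussian vector. Let $F$ be smooth and bounded, with bounded derivatives, $\nabla^2F\succeq-aI$ for some $a\ge0$, and $\E e^{F(Y)}=1$. Then $\mathsf M(s)=\log\E e^{sF(Y)}$ satisfies
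\[
\mathsf M(s)\le(1+2a)\frac{s(s-1)}2\,\mathsf M(2),\qquad 1<s<2.
\]
\end{lemma}

Take $F=\log(\cL_T/\E_0\cL_T)$. Its Hessian is a covariance matrix plus an average of Hessians of $\sum_e\log p(Y_e\mid W_e)$. The latter are block diagonal with norm $O(\sigma)$. So the lemma applies with $a=O(\sigma)$. Since $\E_0\cL_T=1-o(1)$, we obtain \eqref{eq:M} for every $s\in(1,2]$.

The soft likelihood ratio is at most $e^{k^2}$. Propositions~\ref{prop:red} and~\ref{prop:compare} therefore give, for the observed graph,
\[
\KL(\P_1\|\P_0)\le\lambda_0^2/2+o(1).
\]
If $\lambda_0=0$, Pinsker's inequality finishes the proof. Otherwise, bounded divergence implies contiguity. So Lemma~\ref{lem:clt} applies to the score $\bar A$, and the signed triangle test has limiting risk $2\Phi(-\lambda_0/2)$.

To see that no test does better, let $\widehat\T_M$ be $\widehat\T$ clipped to $[-M,M]$, and let $\P_M\propto e^{\lambda_0\widehat\T_M}\P_0$. Then
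\[
\KL(\P_1\|\P_M)=\KL(\P_1\|\P_0)-\lambda_0\E_1\widehat\T_M+\log\E_0e^{\lambda_0\widehat\T_M}.
\]
As $n\to\infty$ and then $M\to\infty$, the upper limit of the right side is at most $\lambda_0^2/2-\lambda_0^2+\lambda_0^2/2=0$. In the same limit, the total variation distance between $\P_M$ and $\P_0$ tends to that between the laws of $G+\lambda_0$ and $G$. By Pinsker's inequality, $\mathsf R^\star\to2\Phi(-\lambda_0/2)$. This completes the proof of Theorem~\ref{thm:lower}.

\section{Conclusion and Outlook}

On the polynomial scale, a hidden geometry can be detected exactly when one of three tests detects it: a global triangle count, a triangle scan, or a search for a realizable subgraph. Several finer questions remain open.
\begin{itemize}
\item When $kq$ is the dominant term, we leave the range $c_0kq<d<n^{o(1)}kq$ undecided. The loss comes from the fixed degree cutoff in Lemma~\ref{lem:smooth}. We expect the transition to occur at $d\asymp k\theta^2$.
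\item We do not determine the threshold for fixed $q$ with $k=O(\log n)$, or for vanishing $q$ when both $kq$ and $d$ are at most $n^{o(1)}$.
\item It would be interesting to find the width of the transition at $d_\star$, and to decide whether recovery of the planted set has the same threshold.
\end{itemize}

\appendix
\section{Proofs of Auxiliary Lemmata}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
The density of $\nu$ is $(1+o(1))\Phi'(w)$ uniformly on $|w|\le d^{1/5}$. Its subgaussian tails beyond this range are negligible, since $\log(1/q)\ll d^{2/5}$. Hence $1-\Phi(t)\sim q$ and $\E[W\one\{W\ge t\}]\sim\Phi'(t)\sim\Phi'(\Phi^{-1}(q))$. This gives $\kappa_1\sim\theta$. H\"older's inequality and hypercontractivity, with $p=2+\log(1/q)$, give $|\kappa_\ell|\sqrt{q(1-q)}\le q^{1-1/p}(p-1)^{\ell/2}$, which is the second claim.

Next,
\[
\tau=\sum_\ell\kappa_\ell^3N_\ell^{-1/2},\qquad r_{12}=\sum_\ell\kappa_\ell^2N_\ell^{-1/2}H_\ell(W_{12}).
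\]
Each fixed term with $\ell\ge2$ is negligible against the first, because $\sqrt d$ dominates every power of $\log(e/q)$. The terms $\ell>L$ of $\tau$ sum to at most $N_{L+1}^{-1/2}$ in absolute value. The terms $\ell>L$ of $r_{12}$ sum to a function that is bounded by $1$, by \eqref{eq:laplace}, and has $L^2$ norm at most $N_{L+1}^{-1/2}$. Its $L^6$ norm is thus at most $N_{L+1}^{-1/6}$. Both tails are negligible when $L$ is a large constant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
As noted after \eqref{eq:trimom}, $\lambda_0>0$ implies $kq\to\infty$. We use the following central limit theorem \cite[Thm.~3.2]{HH}. A sum of martingale differences $X_j$ converges in law to $G$ if $\max|X_j|\to0$ and $\sum X_j^2\to1$ in probability, and $\E\max X_j^2$ is bounded.

Let $X_j=\binom n3^{-1/2}\sum_{l<i<j}\xi_{li}\xi_{lj}\xi_{ij}$, where $j$ is fixed in the sum. Under $\cH_0$ these are martingale differences. Their conditional variances sum to $\binom n3^{-1}\sum_{l<i}(n-i)\xi_{li}^2$, which tends to $1$ in $L^2$. In a nonzero term of $\E_0X_j^4$, every pair $\{l,i\}$ that occurs must occur at least twice. Hence
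\[
\sum_j\E_0X_j^4\le Cn^{-5}(n^4+n^3q^{-1}+n^2q^{-3})\to0.
\]
So $\max|X_j|\to0$ and $\sum X_j^2\to1$ in probability under $\cH_0$, which proves the first claim. By contiguity, the same two limits hold under $\cH_1$.

Under $\cH_1$, condition on $\K$ and on all latent points and outputs among the first $j-1$ vertices. The conditional mean of $X_j$ is
\[
D_j=\binom n3^{-1/2}\one\{j\in\K\}\sum_{l<i<j,\ l,i\in\K}\xi_{li}\,\E[\xi_{lj}\xi_{ij}\mid x_l,x_i].
\]
The summands do not depend on $j$ and are pairwise independent. By \eqref{eq:score}, they have mean $(1+o(1))\theta^3/\sqrt d$ and second moment at most $C\theta^4/(qd)$. Thus $\sum D_j\to\lambda_0$ in $L^2$ and $\E_1\sum D_j^2=O(1/k)$. By \eqref{eq:trimom}, $\E_1\sum(X_j-D_j)^2=\E_1(\widehat\T-\sum D_j)^2$ is bounded. So the central limit theorem applies to $X_j-D_j$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cubic}]
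Let $w$ be a vector made of independent copies of $\xi_e$, and let $g$ be a standard Gaussian vector of the same length. We use three standard facts.
\begin{itemize}
\item[(i)] For convex $F$, $\E F(w)\le\E F(Cg)$. To see this, replace one block at a time. Symmetrization and convexity reduce the claim to a symmetric subgaussian scalar $y$, which satisfies $\E(y-a)_+\le\E(CG-a)_+$ for all $a$.
\item[(ii)] If $N$ is $\frac12$-Lipschitz, then $\log\E e^{N(g)^2}\le2\E N(g)^2$ \cite{AMS}.
\item[(iii)] If $\|H\|_\op\le c$, then $\log\E e^{w^\top Hw}\le\E[w^\top Hw]+C\|H\|_F^2$. This is the Hanson--Wright bound \cite[Sec.~6.2]{V}. Its proof is unchanged for blocks: the diagonal blocks give independent subexponential terms, and the rest is handled by decoupling and (i).
\end{itemize}

Put $\delta=\eta^{1/4}$, and define $h_{ij}\in\R^3$ by $h_{ij}^a=c_ad^{-1/2}\sum_{l<i}\xi_{li}^a\xi_{lj}^a$. The exponent in the lemma is $\sum_{i<j}\ip{\xi_{ij}}{h_{ij}}$. Using Taylor's formula for $|h|\le2\delta$ and the subgaussian bound otherwise,
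\[
(1-\delta)\log\E e^{\ip{\xi_e}h/(1-\delta)}\le\Psi(h):=\tfrac12h^\top(\Sigma+C\delta I)h+C(|h|-\delta)_+^2.
\]
The vectors $h_{ij}$ are predictable when pairs are ordered by $j$ and then by $i$. Hence the exponential of $\frac1{1-\delta}\sum(\ip{\xi_{ij}}{h_{ij}}-\Psi(h_{ij}))$ has mean at most one. By H\"older's inequality, the expectation in the lemma is at most
\[
\Big(\E\big[\one_\cE\, e^{\sum\Psi(h_{ij})/\delta}\big]\Big)^\delta.
\]

Condition on the pairs inside $[j-1]$, and suppose that they satisfy the norm bounds. Then $(h_{ij})_{i<j}=Bw$, where $w=(\xi_{lj})_{l<j}$ and $\|B\|_\op^2\le C\eta$. The function $N(w)=(\sum_i(|h_{ij}|-\delta)_+^2)^{1/2}$ is convex and $C\sqrt\eta$-Lipschitz. Since $(x-\delta)_+^2\le x^4/\delta^2$, we have $\E N(Cg)^2\le C\eta\delta^{-2}\|B\|_F^2$.

Split the two parts of $\Psi$ by the Cauchy--Schwarz inequality. Apply (iii) to the first, and (i) and (ii) to the second. Conditionally, this gives
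\[
\log\E\exp\Big(\frac2\delta\sum_{i<j}\Psi(h_{ij})\Big)\le\frac2{\delta d}\sum_{l<i<j}\Theta(\xi_{li}),\qquad
\Theta(\xi)=\frac12\sum_{a,b}c_ac_b\Sigma_{ab}^2\xi^a\xi^b+C\delta|\xi|^2,
\]
where $j$ is fixed in both sums. Use these bounds for $j=z,z-1,\dots$, after one more application of the Cauchy--Schwarz inequality. We get
\[
\E\big[\one_\cE\, e^{\sum\Psi(h_{ij})/\delta}\big]
\le\Big(\E\exp\Big[\frac2{\delta d}\sum_{l<i}(z-i)\Theta(\xi_{li})\Big]\Big)^{1/2}
\le\exp\Big[\frac{\E\Theta}{\delta d}\binom z3+\frac{Cz^4}{\delta^2d^2}\Big].
\]
The last step holds because the $\Theta(\xi_{li})$ are independent and subexponential, and $z/(\delta d)\to0$. Raising to the power $\delta$ and using $z/d\le\delta^4$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Let $B$ be a Brownian motion. The Bou\'e--Dupuis formula states that
\[
\mathsf M(s)=\sup_v\E\Big[sF\Big(B_1+\int_0^1v\Big)-\frac12\int_0^1|v|^2\Big],
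\]
where $v$ ranges over adapted drifts. The supremum is attained by the F\"ollmer drift. For this drift, $\frac12\E\int|v|^2$ equals the relative entropy of the tilted law, which is $s\mathsf M'(s)-\mathsf M(s)$ \cite{Lehec}.

Write the optimal drift as $su$, and put $E=\E\int|u|^2$ and $r=s-1$. The function
\[
j(p)=\E F\Big(B_1+p\int_0^1u\Big)-\frac{pE}2
\]
satisfies $j(p)\le\mathsf M(p)/p$ for $p>0$, with equality at $p=s$. Also $j''\ge-aE$. Therefore
\[
\frac{\mathsf M(s)}s\le(1-r)j(1)+rj(2)+\frac a2r(1-r)E\le\frac r2\mathsf M(2)+\frac a2r(1-r)E.
\]
Since $\mathsf M$ is convex and $\mathsf M(s)\ge0$, we have $s^2E/2\le s\mathsf M'(s)\le s\mathsf M(2)/(1-r)$. Thus $(1-r)E\le2\mathsf M(2)$, and the lemma follows.
\end{proof}

\end{document}
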